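# Integral control of quasilinear hyperbolic systems: a spectral criterion and the sharp regularity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider one-dimensional $n\times n$ quasilinear hyperbolic systems with a boundary integral controller. We prove that the controller regulates all small smooth data exponentially if and only if the linearized closed loop has a spectral gap $\nu_*>0$. No dissipativity condition and no smallness of the gain are assumed. It suffices that the data be small in $H^s$ with $s\ge2$ and $s>\frac32+\omega_*/\nu_*$, where $\omega_*$ is the best growth rate given by a diagonal energy. This threshold is optimal: below it, arbitrarily small data can form shocks.

## 1. Known results and what is new

Terrand-Jeanne, Andrieu, Dos Santos Martins and Xu [1, Theorem 3] treat *linear* $n\times n$ hyperbolic systems. They assume a strict diagonal Lyapunov functional for the open loop (their Assumption 2) and two rank conditions. They prove that an integral controller of *sufficiently small gain* regulates the output. They also ask whether their Lyapunov functional can be modified to remove the conservatism in the gain.

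The best related results that I know are the following.

* **Linear plants.** Low-gain integral control works for exponentially stable regular systems with invertible steady-state gain [2]. For large classes of hyperbolic systems, the spectrum determines linear stability [3, 4].
* **Quasilinear plants with integral action.** Regulation is known for particular structures, notably scalar equations [5] and the Saint-Venant equations [7, 8]. Coron and Hayat [6] obtained the exact range of gains for the scalar transport equation.
* **General quasilinear systems on an interval.** Stability theorems require dissipativity. For a source-free system with boundary matrix $K$, put $\rho_p(K)=\inf\|\Delta K\Delta^{-1}\|_p$, the infimum being over positive diagonal $\Delta$. Stability holds in $C^1$ if $\rho_\infty<1$ [9], in $H^2$ if $\rho_2<1$ [10], and in $W^{2,p}$ if $\rho_p<1$ [11]. The recent multidimensional theorem [12] also assumes a strict Lyapunov inequality.
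* **Linearization.** Coron and Nguyen [11] showed that linear stability does not imply exponential stability in $C^m$, for any $m\ge1$. Faye and Rodrigues [13] pass from spectral to nonlinear stability for Riemann shocks, a setting where the spectral assumption yields a dissipative energy.

The new results are these.

1. Theorem 1 extends [1, Theorem 3] to general quasilinear plants, removes the Lyapunov assumption, and covers exactly the spectrally stabilizing gains. To my knowledge it is new even without an integrator. It is consistent with [11] because it allows a finite loss of derivatives.
2. Theorem 2 shows that the required regularity is optimal.
3. Propositions 4 and 5 treat unknown disturbances and answer the question of [1] about Lyapunov functionals.

Playing a growing high norm against a decaying low norm is a classical idea; compare [14]. Separating reflected waves by state-dependent delays, as in the proof of Theorem 2, is an idea from [11].

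## 2. Setting and statements

Let $\phi(t,x)\in\mathbb R^n$ for $x\in[0,1]$, and let $u,y,z\in\mathbb R^m$. The case $m=0$ is allowed. The closed loop is

$$
\begin{aligned}
&\phi_t+A(x,\phi)\phi_x+f(x,\phi)=0,\qquad \phi_{\rm in}=g(\phi_{\rm out},u),\\
&\dot z=y-y_{\rm ref}=h(\phi_{\rm out},u),\qquad u=Fz,
\end{aligned}\tag{1}
$$

where $F$ is any real gain matrix and all functions are smooth. The steady state under study has been moved to the origin, so $f(x,0)$, $g(0,0)$ and $h(0,0)$ vanish.

We assume that $A(x,0)=\Lambda(x)=\operatorname{diag}(\Lambda_i(x))$ is invertible. We also assume that, near $\phi=0$, there is a smooth real matrix $L(x,\phi)$ with $L(x,0)=I$ and $LAL^{-1}$ diagonal. This holds if the $\Lambda_i(x)$ are distinct or if $A$ is diagonal.

The $i$-th entry of $\phi_{\rm in}$ is $\phi_i(t,0)$ if $\Lambda_i>0$, and $\phi_i(t,1)$ otherwise. The vector $\phi_{\rm out}$ consists of the values at the opposite ends.

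Write $X=(\phi,z)$ and $\mathcal H^s=H^s(0,1)^n\times\mathbb R^m$, with norm $\|\cdot\|_s$. The norms $\|X\|_\infty$ and $\|X\|_{C^1}$ also include $|z|$. Throughout, $s\ge2$ is an integer. A datum $X_0\in\mathcal H^s$ is *compatible* if

$$\Gamma_j(X_0):=\partial_t^j[\phi_{\rm in}-g(\phi_{\rm out},Fz)]_{t=0}=0\qquad(0\le j<s),$$

where time derivatives are computed from the evolution equations.

Put $M=f_\phi(x,0)$, $(K,B)=g'(0,0)$ and $(E,D)=h'(0,0)$. The linearized system with forcing $N=(N_1,N_2,N_3)$ is

$$
\begin{aligned}
&\phi_t+\Lambda\phi_x+M\phi=N_1,\\
&\phi_{\rm in}=K\phi_{\rm out}+BFz+N_2,\qquad \dot z=E\phi_{\rm out}+DFz+N_3.
\end{aligned}\tag{2}
$$

Set $\|N\|=\|N_1\|_{L^2}+|N_2|+|N_3|$. For $N=0$, system (2) defines a semigroup $e^{t\mathcal A}$ on $\mathcal H^0$, whose generator has compact resolvent. The **spectral gap** is

$$\nu_*=-\sup\{\operatorname{Re}\lambda:\lambda\text{ is an eigenvalue of }\mathcal A\}.$$

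Call $\omega\in\mathbb R$ *admissible* if there is a positive diagonal $C^1$ matrix $P(x)$ such that

$$(P\Lambda)'-PM-M^\top P\le2\omega P,\qquad K^\top W_{\rm in}K<W_{\rm out}.\tag{3}$$

Here $W_{\rm in}$ and $W_{\rm out}$ are the diagonal matrices of incoming and outgoing values of $P_i|\Lambda_i|$. The **energy growth rate** $\omega_*$ is the infimum of the admissible numbers. It does not depend on $F$.

Assumption 2 of [1] says precisely that $\omega_*<0$. In contrast, $\omega_*<+\infty$ always holds. To see this, take $P_i|\Lambda_i|=e^{\kappa x}$ for positive speeds and $e^{\kappa(1-x)}$ for negative speeds, with $e^\kappa>|K|^2$.

**Theorem 1.**

**(a)** Suppose $\nu_*>0$. Let $0<\nu<\nu_*$ and $\omega>\max(\omega_*,-\nu)$, and let $s\ge2$ satisfy

$$s>\frac32+\frac\omega\nu.$$

Put $\gamma=\min\{\nu/2,\ (s-\frac32)\nu-\omega\}>0$. There are $\delta,C>0$ such that every compatible $X_0$ with $\|X_0\|_s\le\delta$ generates a unique global $\mathcal H^s$ solution of (1), and

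$$
\begin{aligned}
\|X(t)\|_\infty+|y(t)-y_{\rm ref}|&\le Ce^{-\nu t}\|X_0\|_s,\\
\|X(t)\|_{C^1}&\le Ce^{-\gamma t}\|X_0\|_s,\\
\|X(t)\|_s&\le Ce^{\omega t}\|X_0\|_s.
\end{aligned}
$$

**(b)** Conversely, suppose that for some $s\ge2$ and $\nu,C>0$, all small compatible data have global $\mathcal H^s$ solutions with $\|X(t)\|_0\le Ce^{-\nu t}\|X_0\|_s$. Then $\nu_*\ge\nu$.

Thus every integer $s>\frac32+\max(\omega_*,0)/\nu_*$ works. Under Assumption 2 of [1] we may take $s=2$ and $\omega<0$. This gives exponential stability in $\mathcal H^2$, without loss of derivatives, for every gain with $\nu_*>0$.

**Theorem 2 (sharpness).** For each $b>1$ there is a strictly hyperbolic plant with $n=4$ and $m=1$ that has the following properties.

1. For every small constant input, the open-loop linearization at the corresponding steady state is finite-time stable.
2. For $F=-k$ with $k>0$, we have $\nu_*=k$ and $\omega_*=\log(2b)$.
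3. If $2\le s<\frac32+(\log b)/k$, there are smooth compatible data, arbitrarily small in $\mathcal H^s$, with no global $C^1$ solution.

Given $\theta>0$ and $2\le s<\frac32+\theta$, take $k=\log(2b)/\theta$ with $b$ large. Then $\omega_*/\nu_*=\theta$ and item 3 applies. So the threshold $\frac32+\theta$ cannot be lowered for any value of the ratio.

Fixing $b$ and letting $k\to0$ gives a second consequence. For general stable quasilinear plants, the statement "every sufficiently small gain regulates locally" is false in each fixed Sobolev space. The correct statement is the following.

**Corollary 3 (low gain).** Suppose the linearized open loop is exponentially stable in $L^2$, and let $G$ be its transfer function. If $G(0)$ is invertible and $F=-kG(0)^{-1}$, then $\nu_*\ge k-Ck^2>0$ for all small $k>0$. Theorem 1(a) then applies with $s=O(1/k)$, and with $s=2$ if $\omega_*\le0$. If $G(0)$ is singular, no $F$ gives $\nu_*>0$.

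Next let $A,f,g,h,L$ depend smoothly on a parameter $w$ that collects the constant disturbances and the set point. The normalizations above are imposed only at $w=0$. Put $\Theta=\operatorname{diag}\exp(-\int_0^1M_{ii}/|\Lambda_i|\,dx)$.

**Proposition 4 (unknown disturbances).** Suppose that at $w=0$ we have $\nu_*>0$ and one of the following holds:

* (i) $\omega_*<0$;
* (ii) the $\Lambda_i(x)$ are distinct for each $x$, and $\det(I-K\Theta Z)\ne0$ for every complex diagonal $Z$ with $|Z_{ii}|\le1$ (Silkowski's condition; see [11]).

Then for every small $w$, the same controller has a steady state near $0$ with $y=y_{\rm ref}$. Theorem 1(a) applies there, with $s,\nu,\omega$ independent of $w$.

**Proposition 5 (a Lyapunov functional for every stabilizing gain).** Let $P$ satisfy (3) with $\omega<0$, and let $F$ be any gain with $\nu_*>0$. There are finitely many $\Psi_j\in\mathcal H^0$ such that

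$$\mathcal V(X)=\int_0^1\phi^\top P\phi\,dx+|z|^2+\sum_j\langle X,\Psi_j\rangle^2$$

satisfies $\dot{\mathcal V}\le-c\mathcal V$ along the linearized closed loop, for some $c>0$.

### Standard facts used

Besides the Gagliardo–Nirenberg inequalities, we use three classical facts.

**(F1) Linear theory** [8, Appendix A; 16, Chapter 9]. For $X(0)\in\mathcal H^0$ and continuous $N$, system (2) has a unique weak solution in $C([0,T];\mathcal H^0)$. Suppose in addition that $N$ is $C^1$ in time and that $X(0)\in\mathcal H^1$ satisfies the boundary condition. Then $X\in C(\mathcal H^1)\cap C^1(\mathcal H^0)$, and $X_t$ solves (2) with forcing $N_t$.

Moreover, $C(L^2)$ weak solutions of one-dimensional noncharacteristic symmetrizable systems, with Lipschitz coefficients and $L^2$ source, have $L^2$ traces and satisfy the energy identity.

**(F2) Local existence** [15, Appendix A; 16, Chapter 11; for $s=2$ see also 8, Appendix B, and 17]. There is $r_0>0$ such that each compatible $X_0\in\mathcal H^s$ with $\|X_0\|_\infty\le r_0$ has a unique solution in $\bigcap_{j\le s}C^j([0,T];\mathcal H^{s-j})$. The time $T>0$ depends only on a bound for $\|X_0\|_s$. We call this an $\mathcal H^s$ solution.

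Our boundary conditions reduce to the usual local, static ones. Use the unknown $(\phi(t,x),\phi(t,1-x))$ near $x=0$, and pass to a half-line by finite speed of propagation. Represent the integrator by

$$\eta_t+\eta_x=0,\qquad \xi_t-\xi_x=2\eta,\qquad z=\xi(t,0),\qquad \eta(t,0)=h.$$

Let $\xi(0,x)$ be a cut-off of the degree $s$ Taylor polynomial of $z$ evaluated at $-x$, and let $\eta(0,\cdot)=-\xi_x(0,\cdot)$. The constraint $\xi_x+\eta=0$ propagates, so $\xi_t=\eta$ and $\dot z=h$.

**(F3) Gearhart–Prüss theorem** [18]. If the resolvent of the generator of a Hilbert space semigroup exists and is bounded on $\operatorname{Re}\lambda\ge-\nu$, then the semigroup is $O(e^{-\nu t})$.

## 3. Linear estimates

Fix an admissible pair $\omega,P$ and put $V=\int_0^1\phi^\top P\phi\,dx$. Integrate the first equation of (2) by parts. The strict inequality in (3) and Young's inequality give

$$\dot V+c|\phi_{\rm out}|^2\le2\omega V+C|\phi_{\rm in}-K\phi_{\rm out}|^2+C\|\phi\|_{L^2}\|N_1\|_{L^2}.\tag{4}$$

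Adding the derivative of $|z|^2$ and using Gronwall's lemma, we get

$$\sup_{[t,t+T]}\|X\|_0\le C_T\Big(\|X(t)\|_0+\sup_{[t,t+T]}\|N\|\Big).\tag{5}$$

The first lemma is essentially known [3, 4]. We prove it in the generality needed here.

**Lemma 6.** If $\nu<\nu_*$, then $\|e^{t\mathcal A}\|\le Ce^{-\nu t}$.

*Proof.* Let $\Phi(x,\lambda)$ solve $\Lambda\Phi'+(\lambda+M)\Phi=0$ with $\Phi(0,\lambda)=I$. Since $i(\operatorname{Im}\lambda)\Lambda^{-1}$ is skew-Hermitian, $\Phi$ and $\Phi^{-1}$ are bounded on every vertical strip.

Put $Q_0=\Phi_{\rm in}-K\Phi_{\rm out}$. For $\operatorname{Re}\lambda\ge\omega$, inequality (4) applied to $e^{\lambda t}\Phi\xi$ gives $|\Phi_{\rm out}\xi|\le C|Q_0\xi|$. Since $|\xi|\le|\Phi_{\rm in}\xi|+|\Phi_{\rm out}\xi|$, it follows that

$$|\xi|+|\Phi_{\rm out}\xi|\le C|Q_0(\lambda)\xi|\qquad(\operatorname{Re}\lambda\ge\omega,\ \xi\in\mathbb C^n).\tag{6}$$

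Choose $R>\max(\omega,|\nu|)$ larger than the growth bound of the semigroup. By (F3), it suffices to bound the resolvent for $-\nu\le\operatorname{Re}\lambda\le R$ and large $|\operatorname{Im}\lambda|$.

In the equation $(\lambda-\mathcal A)X=Y$, eliminate $z$ and use variation of constants in $x$. This leaves $Q(\lambda)\phi(0)=O(\|Y\|_0)$, where

$$Q=Q_0-BF(\lambda-DF)^{-1}E\,\Phi_{\rm out}.$$

It therefore suffices to bound $|\det Q|$ from below. Zeros of $\det Q$ are eigenvalues. By (6), $|\det Q(R+i\tau)|\ge c$ for large $|\tau|$.

Suppose $\det Q(\sigma_j+i\tau_j)\to0$ with $\sigma_j\to\sigma\in[-\nu,R]$ and $|\tau_j|\to\infty$. By Montel's theorem, a subsequence of $\det Q(\cdot+i\tau_j)$ converges locally uniformly to an entire function. The limit vanishes at $\sigma$ but not at $R$. Hurwitz's theorem then gives eigenvalues whose real parts tend to $\sigma>-\nu_*$, a contradiction. ∎

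The next lemma gives the full decay rate in $L^\infty$ even when the $\mathcal H^1$ norm decays more slowly. It is responsible for the constant $3/2$ in Theorem 1.

**Lemma 7.** Let $0<\beta\le\nu<\nu_*$. Let $X\in C([0,T];\mathcal H^1)$ solve (2), with $N$ of class $C^1$ in time and

$$\|X(0)\|_1\le\eta,\qquad\|N(t)\|\le\eta e^{-(2\nu-\beta)t},\qquad\|N_t(t)\|\le\eta e^{-\beta t}.$$

Then, with $C$ independent of $T$,

$$\|X(t)\|_1\le C\eta e^{-\beta t},\qquad\|X(t)\|_\infty\le C\eta e^{-\nu t}.$$

*Proof.* Fix $\nu_1\in(\nu,\nu_*)$. Take a smooth partition of unity $\chi_j(t)=\chi(t-j)$ with $\operatorname{supp}\chi\subset(-1,1)$. For $j\ge0$, let $X^j$ solve (2) with forcing $\chi_jN$ and initial value $\chi_j(0)X(0)$. These data satisfy the boundary condition at $t=0$, so (F1) applies. We have $X=\sum_jX^j$, and $X^j(t)=0$ for $t\le j-1$.

Apply (5) up to time $j+1$ and Lemma 6 afterwards, both to $X^j$ and to $X^j_t$. Since $2\nu-\beta\ge\beta$, we obtain

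$$\|X^j(t)\|_0\le C\eta e^{-\nu_1(t-j)}e^{-(2\nu-\beta)j},\qquad
\|X^j_t(t)\|_0\le C\eta e^{-\nu_1(t-j)}e^{-\beta j}.$$

Solving the equation for $\phi^j_x$ shows that $\|X^j(t)\|_1$ also satisfies the second bound. Hence

$$\|X^j(t)\|_\infty\le C\|X^j(t)\|_0^{1/2}\|X^j(t)\|_1^{1/2}\le C\eta e^{-\nu_1(t-j)}e^{-\nu j}.$$

Sum over $0\le j\le t+1$, using $\beta\le\nu<\nu_1$. ∎

## 4. The top-order estimate

The next estimate has two essential features. Only the $C^1$ norm is assumed small, and the exponent does not depend on $s$.

**Lemma 8.** Let $s\ge2$ and $\omega>\omega_*$. There are $r\in(0,r_0]$ and $C$, independent of $T$, such that every $\mathcal H^s$ solution with $\|X\|_{C^1}\le r$ on $[0,T]$ satisfies

$$\|X(t)\|_s^2\le C\Big(e^{2\omega t}\|X_0\|_s^2+\|X(t)\|_0^2+\int_0^te^{2\omega(t-\tau)}\|X(\tau)\|_0^2\,d\tau\Big).$$

*Proof.* Take $r\le1$. Until $r$ is fixed at the end, constants do not depend on it.

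*Step 1: products.* Consider a product of $k\ge1$ derivatives of components of $\phi$, of orders $j_1,\dots,j_k\ge0$. Define its *excess* as $e=\sum_i\max(j_i-1,0)$. Then

$$
\begin{aligned}
\Big\|\prod_i\partial^{j_i}\phi\Big\|_{L^2}&\le Cr^{k-1}\|\phi\|_{H^s}&&\text{if }e\le s-1,\\
\prod_i\|\partial^{j_i}\phi\|_\infty&\le Cr^{k-1}\|\phi\|_{C^{s-1}}&&\text{if }e\le s-2.
\end{aligned}\tag{7}
$$

For $x$-derivatives, these are the Gagliardo–Nirenberg product inequalities applied to $(\phi,\phi_x)$.

They also hold for space-time derivatives. Indeed, by the equation and $f(x,0)=0$, a derivative of order $j$ is a sum of nonempty products of $x$-derivatives of total order at most $j$, with coefficients smooth in $(x,\phi)$. This substitution neither increases the excess nor decreases the number of factors.

*Step 2: equivalence of norms.* Put $v=\partial_t^s\phi$. Then $v-(-A)^s\partial_x^s\phi$ consists of single factors of order at most $s-1$, and of products with $k\ge2$ and $e\le s-1$. By (7),

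$$\|v-(-\Lambda)^s\partial_x^s\phi\|_{L^2}\le C\|\phi\|_{H^{s-1}}+Cr\|\phi\|_{H^s}.$$

For small $r$, interpolation gives

$$\|X\|_s\simeq\|v\|_{L^2}+\|X\|_0.\tag{8}$$

*Step 3: the equation for $v$.* We have

$$v_t+A(x,\phi)v_x+Mv=\mathcal R,\qquad \mathcal R=-[\partial_t^s,A]\phi_x-\partial_t^s(f-M\phi).$$

Each commutator term has $k\ge2$ factors of positive order and total order $s+1$. Its excess is therefore at most $s-1$. Since $f-M\phi$ vanishes to second order, the remaining terms also have $k\ge2$ and $e\le s-1$. Thus

$$\|\mathcal R\|_{L^2}\le Cr\|X\|_s.$$

*Step 4: the boundary condition.* Differentiate $\phi_{\rm in}=g(\phi_{\rm out},Fz)$ $s$ times, replacing $\dot z$ by $h(\phi_{\rm out},Fz)$ each time it appears. The only term containing $v_{\rm out}$ is $(K+O(r))v_{\rm out}$.

Every other term is a bounded coefficient times either $z$ or a nonempty product of time derivatives of $\phi_{\rm out}$. In such a product the total order is at most $s$ and each order is at most $s-1$. Its excess is therefore at most $s-2$. By (7) and interpolation, for every $\epsilon>0$,

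$$
\begin{aligned}
|v_{\rm in}-Kv_{\rm out}|&\le Cr|v_{\rm out}|+C(\|\phi\|_{C^{s-1}}+|z|)\\
&\le Cr|v_{\rm out}|+\epsilon\|X\|_s+C_\epsilon\|X\|_0.
\end{aligned}\tag{9}
$$

*Step 5: the energy.* Choose $P$ satisfying (3) with some $\omega_1<\omega$. Put $S=L^\top PL$ and $\mathcal E=\int_0^1v^\top Sv\,dx$. The matrix $SA$ is symmetric. Along the solution, $S-P$, $S_t$, $SA-P\Lambda$ and $(SA-P\Lambda)_x$ are all $O(r)$. The energy identity and (3) give

$$\dot{\mathcal E}+(c-Cr)|v_{\rm out}|^2\le(2\omega_1+Cr)\mathcal E+Cr\|X\|_s^2+C|v_{\rm in}-Kv_{\rm out}|^2.$$

Insert (8) and (9), and take $\epsilon$ and $r$ small. The result is

$$\dot{\mathcal E}\le2\omega\mathcal E+C\|X\|_0^2.$$

Gronwall's lemma and (8) finish the proof. ∎

## 5. Proof of Theorem 1

A solution of (1) solves (2) with

$$N_1=-(A(x,\phi)-\Lambda)\phi_x-(f(x,\phi)-M\phi),$$

and with $N_2,N_3$ the second-order Taylor remainders of $g,h$. When $\|X\|_{C^1}\le r$, we have

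$$\|N\|\le C\|X\|_\infty\|X\|_1,\qquad\|N_t\|\le C\|X\|_\infty\|X\|_2.\tag{10}$$

The first bound is immediate. For the second, the equation gives

$$|\partial_tN_1|\le C\big(|\phi_x|^2+|\phi|(|\phi|+|\phi_x|+|\phi_{xx}|)\big),$$

and $\|\phi_x\|_{L^4}^2\le C\|\phi\|_\infty\|\phi\|_{H^2}$. Also $|\partial_tN_2|+|\partial_tN_3|\le C\|X\|_\infty\|X\|_{C^1}$, and $\|X\|_{C^1}\le C\|X\|_2$.

**Part (a).** Put

$$\beta=\min\{\nu,\ (s-1)\nu-\omega\}.$$

The hypothesis on $s$ says that $\beta>\nu/2$. In fact $\gamma=\beta-\nu/2$. Let $\varepsilon=\|X_0\|_s$ and

$$\mu=\mu(T)=\sup_{0\le t\le T}\big(e^{\nu t}\|X(t)\|_\infty+e^{\beta t}\|X(t)\|_1\big).$$

Suppose that the solution exists on $[0,T]$ and satisfies $\|X\|_{C^1}\le r$ there. Since $\|X(t)\|_0\le C\mu e^{-\nu t}$ and $\omega>-\nu$, Lemma 8 gives

$$\|X(t)\|_s\le C(\varepsilon+\mu)e^{\omega t}.\tag{11}$$

Since $\omega+\beta\le(s-1)\nu$, interpolation gives

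$$\|X(t)\|_2\le C\|X(t)\|_1^{\frac{s-2}{s-1}}\|X(t)\|_s^{\frac1{s-1}}\le C(\varepsilon+\mu)e^{(\nu-\beta)t}.$$

Consequently,

$$\|X(t)\|_{C^1}\le C\|X(t)\|_1^{1/2}\|X(t)\|_2^{1/2}\le C(\varepsilon+\mu)e^{-\gamma t}.\tag{12}$$

By (10),

$$\|N(t)\|\le C\mu^2e^{-(\nu+\beta)t},\qquad\|N_t(t)\|\le C\mu(\varepsilon+\mu)e^{-\beta t}.$$

Because $\beta>\nu/2$, we have $\nu+\beta>2\nu-\beta$. Lemma 7 therefore applies and yields

$$\mu\le C_1\big(\varepsilon+(\varepsilon+\mu)^2\big).\tag{13}$$

All constants are independent of $T$. Enlarge $C_1$ so that $\mu(0)\le C_1\varepsilon$.

Let $\varepsilon>0$ be small. Suppose $\mu(T)\le3C_1\varepsilon$ and $\|X\|_{C^1}\le r$ on $[0,T]$. Then (13) and (12) improve these bounds to $2C_1\varepsilon$ and $r/2$. By continuity, they hold on the whole interval of existence. By (11) and (F2), that interval is $[0,\infty)$.

The claimed estimates follow from the bound on $\mu$, from (11) and (12), and from $|y-y_{\rm ref}|\le C\|X\|_\infty$.

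**Part (b).** The map $\Gamma=(\Gamma_j)_{j<s}$ is smooth from a neighbourhood of $0$ in $\mathcal H^s$ to $\mathbb R^{ns}$. Its differential at $0$ is onto. Indeed, in the variables $(\partial_x^j\phi)_{\rm in}$ it is block triangular, and its diagonal blocks are the incoming values of $(-\Lambda)^j$.

Let $Y$ be the real or imaginary part of an eigenvector of $\mathcal A$ with eigenvalue $\lambda$. Then $Y$ is smooth and $\Gamma'(0)Y=0$. The implicit function theorem gives compatible data $X_0^\varepsilon=\varepsilon Y+O(\varepsilon^2)$ in $\mathcal H^s$.

Fix $T$. By hypothesis, $\|X^\varepsilon\|_0=O(\varepsilon)$. Lemma 8 and a continuity argument give $\|X^\varepsilon\|_s=O(\varepsilon)$ on $[0,T]$. By (10), the forcing is then $O(\varepsilon^2)$. By (5), $X^\varepsilon(T)/\varepsilon\to e^{T\mathcal A}Y$ in $\mathcal H^0$.

Hence $\|e^{T\mathcal A}Y\|_0\le Ce^{-\nu T}\|Y\|_s$ for every $T$. This holds for both choices of $Y$, so $\operatorname{Re}\lambda\le-\nu$. ∎

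## 6. Proof of Theorem 2

Take $\phi=(p,q,a,v)$ and the system

$$p_t+p_x=0,\qquad q_t-\frac{q_x}{1+(2x-1)a}=0,\qquad a_t+2a_x=0,\qquad v_t+(3+\tanh v)v_x=0.$$

The boundary conditions and output are

$$p(t,0)=q(t,1)=b\,[p(t,1)-q(t,0)],\qquad a(t,0)=u,\qquad v(t,0)=p(t,1),\qquad y=a(t,0),$$

with $y_{\rm ref}=0$. The speeds at the origin are $1,-1,2,3$.

**Item 1.** For a small constant input $\bar u$, the steady state is $(0,0,\bar u,0)$. The travel time of $q$ there is $\int_0^1(1+(2x-1)\bar u)\,dx=1$, the same as that of $p$. In the linearized system we therefore have $p(t,1)=q(t,0)$ for $t\ge1$. Hence all components vanish in finite time.

**Item 2.** In closed loop, $\dot z=-kz$. Together with item 1, this gives $\nu_*=k$.

The first inequality in (3) allows the weights of $p$ and $q$ to grow by at most a factor $e^{2\omega}$ from entry to exit. The second reads

$$b^2(W_{{\rm in},p}+W_{{\rm in},q})(\xi_p-\xi_q)^2+W_{{\rm in},v}\,\xi_p^2<\sum_iW_{{\rm out},i}\,\xi_i^2\qquad(\xi\ne0).$$

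Testing with $\xi=(1,-1,0,0)$ forces $e^{2\omega}>4b^2$. Conversely, if $e^{2\omega}>4b^2$, then (3) holds for exponential weights with $W_{{\rm in},p}=W_{{\rm in},q}=1$ and $W_{{\rm in},v}$ small. Thus $\omega_*=\log(2b)$.

**Item 3.** The transient of the integrator delays $q$ slightly. For a narrow pulse, this destroys the cancellation used in item 1.

*The delay.* Fix a small $\varepsilon>0$ with $\varepsilon e^{k/2}\le\frac12$. Take $z_0=-\varepsilon/k$ and $a_0(x)=\varepsilon e^{kx/2}$. Then

$$a(t,x)=\varepsilon e^{-k(t-x/2)}.$$

Let $t(x)$ be the $q$-characteristic leaving $x=1$ at time $\tau\ge0$, and put $\alpha(x)=a(t(x),x)$. We have $-t'=1+(2x-1)\alpha\in[\frac12,\frac32]$, so $\alpha'=k(\frac12-t')\alpha\in[k\alpha,2k\alpha]$. The characteristic reaches $x=0$ at time $\tau+1+d(\tau)$, where

$$d(\tau)=\int_0^1(2x-1)\alpha\,dx=\int_0^1x(1-x)\alpha'\,dx.$$

Hence, with positive constants depending only on $k$,

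$$c_k\varepsilon e^{-k\tau}\le d(\tau)\le C_k\varepsilon e^{-k\tau}.\tag{14}$$

*The pulse.* Fix $\psi\in C_c^\infty(0,1)$ with $\psi(\frac12)=1$. For a large integer $J$, put $\ell=c_k\varepsilon e^{-kJ}$ and

$$p_0(x)=6\ell\,b^{-J}\psi\Big(\frac{3/4-x}{\ell}\Big),\qquad q_0=v_0=0.$$

These data are smooth and compatible to every order. Since $k(s-\frac32)<\log b$,

$$\|p_0\|_{H^s}\le Cb^{-J}\ell^{3/2-s}=C_\varepsilon\, e^{J[k(s-3/2)-\log b]}\longrightarrow0\qquad(J\to\infty).$$

So $\|X_0\|_s\le C\varepsilon$ for large $J$.

*Amplification.* Let $\zeta(t)=p(t,0)$ for $t\ge0$, and $\zeta(t)=p_0(-t)$ for $-1\le t\le0$. Put $t_j=j-\frac34$. The initial pulse in $\zeta$ is supported in $[t_0,t_0+\ell]$.

The equations for $p$ and $q$ are linear once $a$ is known. Thus $\zeta$ is a sum of copies of the initial pulse, one for each sequence of passages through the two channels that begins with $p$. A passage through $p$ moves $\tau$ to $\tau+1$ and multiplies the value by $b$. A passage through $q$ moves $\tau$ to $\tau+1+d(\tau)$ and multiplies the value by $-b$.

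By (14), a copy that has made $j$ passages is supported in

$$\Big[t_j,\ t_j+\ell+C_k\varepsilon\sum_{i\ge1}e^{-kt_i}\Big]\subset[t_j,\ t_j+\tfrac12],$$

provided $\varepsilon$ is small in terms of $k$. So only copies with exactly $J$ passages can meet $[t_J,t_J+\ell]$.

Among these, any copy that has used $q$ has been delayed by at least $c_k\varepsilon e^{-kJ}=\ell$. Only the copy that always used $p$ remains. Therefore

$$\zeta(t)=6\ell\,\psi\big((t-t_J)/\ell\big)\qquad(t_J\le t\le t_J+\ell).$$

*The shock.* We have $v(t,0)=\zeta(t-1)$. For a $C^1$ solution, $v$ is constant along its characteristics, which are straight lines. Those leaving $x=0$ at times $t_J+1$ and $t_J+1+\ell/2$ carry the values $0$ and $6\ell$. The arrival time of the second at $x=1$, minus that of the first, is

$$\frac\ell2+\frac1{3+\tanh6\ell}-\frac13=-\frac\ell6+O(\ell^2)<0.$$

The two lines thus cross inside the interval while carrying different values. Hence there is no global $C^1$ solution. Since $\varepsilon$ can be arbitrarily small, the theorem follows. ∎

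## 7. Proofs of the remaining statements

**Proof of Corollary 3.** The linear step is the classical low-gain argument [2]. The transfer function is $G=D+E\Phi_{\rm out}Q_0^{-1}B$.

By open-loop stability, $\det Q_0$ has no zeros in $\operatorname{Re}\lambda>-2\sigma$ for some $\sigma>0$. The Montel–Hurwitz argument of Lemma 6 bounds $Q_0^{-1}$ on $-\sigma\le\operatorname{Re}\lambda\le R$. Together with (6), this shows that $G$ is bounded on $\operatorname{Re}\lambda\ge-\sigma$.

A closed-loop eigenvector with eigenvalue in this half-plane has $z\ne0$ and

$$\lambda z=-kG(\lambda)G(0)^{-1}z.$$

Thus $|\lambda|\le Ck$. Since $G$ is analytic at $0$, it follows that $|\lambda+k|\le Ck^2$. So $\nu_*\ge k-Ck^2$ for small $k$.

If $G(0)$ is singular, then so is $G(0)F$, and $0$ is an eigenvalue of $\mathcal A$. ∎

For linear plants, this argument and Lemma 6 need only $C^1$ coefficients. They give global exponential stability in $\mathcal H^0$ and in the domain of $\mathcal A$, and so recover [1, Theorem 3].

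**Proof of Proposition 4.** Integrating the stationary equation from $x=0$ reduces the steady-state problem to $n+m$ equations for $(\phi(0),z)$. Their Jacobian at $w=0$ is invertible, because $0$ is not an eigenvalue. We obtain a smooth family of steady states $(\phi^w,z^w)$, and $\dot z=0$ gives $y=y_{\rm ref}$.

Use the unknowns $L(x,\phi^w,w)(\phi-\phi^w)$ and $z-z^w$. Since $L$ is close to $I$, the boundary condition can be solved for the new incoming components. This gives a system of the form (1) depending smoothly on $w$.

For any $\omega>\omega_*(0)$, a single $P$ satisfies (3) for all small $w$. So (5) and (6) hold uniformly in $w$. It remains to show that $\liminf_{w\to0}\nu_*(w)>0$.

Suppose not. Then there are $w_j\to0$ and eigenvalues $\lambda_j$ with $\liminf\operatorname{Re}\lambda_j\ge0$. Their real parts are bounded above, by (5). Normalize the eigenvectors by $|\phi_j(0)|+|z_j|=1$, so that the $\phi_j$ are uniformly bounded.

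A bounded subsequence of $(\lambda_j)$ would give an eigenvalue at $w=0$ with nonnegative real part. Hence $|\lambda_j|\to\infty$. It follows that

$$z_j\to0,\qquad|\phi_j(0)|\to1,\qquad\phi_{j,\rm in}-K\phi_{j,\rm out}\to0.$$

In case (i), this contradicts (6) with $\omega<0$.

In case (ii), the speeds are distinct. So there is a smooth matrix $Y(x,w)$ for which $[\Lambda^{-1},Y]+\Lambda^{-1}M$ is the diagonal part of $\Lambda^{-1}M$. The substitution $\phi=(I+\lambda^{-1}Y)\tilde\phi$ makes the eigenvalue equation diagonal up to $O(|\lambda|^{-1})$. Therefore

$$\phi_{j,\rm out}=\Theta Z_j\phi_{j,\rm in}+o(1),\qquad Z_j=\operatorname{diag}\big(e^{-\lambda_j\tau_i(w_j)}\big),$$

where the $\tau_i(w)$ are the travel times. Along a subsequence, $Z_j\to Z$ with $|Z_{ii}|\le1$, and $\phi_{j,\rm in}\to\xi$. We have $\xi\neq0$ because $|\phi_j(0)|\to1$. Then $\xi=K\Theta Z\xi$, contradicting (ii). ∎

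**Proof of Proposition 5.** By (4) with $\omega<0$, there are $c,C_0>0$ such that

$$\frac d{dt}(V+|z|^2)\le-3c\|X\|_0^2+C_0|z|^2.$$

The domain of $\mathcal A^*$ is dense, so it contains vectors $e_1,\dots,e_m$ with

$$C_0|z|^2\le\sum_i\langle X,e_i\rangle^2+c\|X\|_0^2.$$

Put $\psi_i(\tau)=e^{\tau\mathcal A^*}e_i$. By Lemma 6, $\psi_i$ and $\mathcal A^*\psi_i$ are continuous and decay exponentially. Hence

$$\sum_i\int_0^\infty2\langle X,\psi_i(\tau)\rangle\langle X,\mathcal A^*\psi_i(\tau)\rangle\,d\tau=-\sum_i\langle X,e_i\rangle^2.$$

The integrand is a norm-continuous, exponentially decaying family of bounded quadratic forms. So a finite Riemann sum, with step $\Delta$ and nodes $\tau_l$, approximates the left side within $c\|X\|_0^2$.

That Riemann sum is the time derivative of $\sum_{i,l}\langle X,\sqrt\Delta\,\psi_i(\tau_l)\rangle^2$ along the flow. Take the vectors $\sqrt\Delta\,\psi_i(\tau_l)$ as the $\Psi_j$. Then $\dot{\mathcal V}\le-c\|X\|_0^2$, and $\mathcal V\simeq\|X\|_0^2$. ∎

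## 8. What remains open

The endpoint $s=\frac32+\omega_*/\nu_*$ is not decided. The threshold is optimal over the class of systems with a given ratio $\omega_*/\nu_*$, but a particular system may need less regularity. The plant in Theorem 2 does not satisfy Silkowski's condition, and I do not know whether $H^2$ data always suffice under that condition.
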